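\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wilde}{\widetilde}
\newcommand{\wspan}[1]{\langle #1\rangle}
\newcommand{\pann}{{}^\perp}
\newcommand{\id}{\textup{id}}
\DeclareMathOperator{\clspn}{\overline{span}}

\begin{document}
\title[Products and intersections of exact large ideals]
{Exact large ideals of $B(G)$ are closed under products but not intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the weak*-closed product of two exact large ideals
of $B(G)$ is exact, so that the exact large ideals are downward directed.
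We also show that the stronger assertion of Kaliszewski, Landstad, and Quigg,
that the intersection is exact, is false for $G=\Z_6*\F_2$.
\end{abstract}
\maketitle

\section{Introduction}

Baum, Guentner, and Willett \cite{BGW} reformulated the Baum-Connes conjecture
using exact crossed-product functors. One source of crossed-product functors,
developed by Kaliszewski, Landstad, and Quigg in \cite{functor}, is the family
of coaction functors $\tau_E$ attached to the large ideals $E$ of the
Fourier-Stieltjes algebra $B(G)$. Such an ideal is called \emph{exact} when
$\tau_E$ preserves short exact sequences.

The main result of \cite{directed}, Theorem~3.2 there, asserts that $E\cap F$
is exact whenever $E$ and $F$ are. It is quoted again in
\cite[Section~2]{functor2}, and we know of no other proof and no correction.
The argument has two parts. The first, which occupies most of \cite{directed},
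shows that the weak*-closed span $\wspan{EF}$ of the products is exact. This is
done for w-proper coactions and then transferred to all coactions using
crossed-product duality and Morita equivalence. The second part is the identity
$\wspan{EF}=E\cap F$, taken from \cite[Corollary~6.9]{functor}.

In Theorem~\ref{product} we prove the first part in a few lines, for every
locally compact group. The idea of applying $\tau_E$ and then $\tau_F$ comes
from \cite{directed}. The simplification is that translation invariance does
the work of w-properness, so that no duality, maximalization, or imprimitivity
bimodules are needed. This yields the statement in the title of
\cite{directed}.

The second part cannot be repaired. \emph{We do not prove
\cite[Theorem~3.2]{directed} as stated, because it is false}:
Theorem~\ref{counter} gives a counterexample, which also refutes
\cite[Corollary~6.9]{functor}. The intersection theorem does become true if
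exactness is demanded for weakly invariant ideals, and our short argument
proves that version too (Remark~\ref{weak}).

\section{Preliminaries}

Our conventions are those of \cite{functor,directed}. Tensor products of
$C^*$-algebras are minimal. A coaction $\delta:A\to M(A\otimes C^*(G))$ of a
locally compact group $G$ makes $A$ a module over $B(G)=C^*(G)^*$ by
\[
f\cdot a=(\id\otimes f)(\delta(a)),
\]
and equivariant homomorphisms are module maps. An ideal $I$ of $A$ is
\emph{strongly invariant} if
\begin{equation}\label{strong}
\clspn\{\delta(I)(1\otimes C^*(G))\}=I\otimes C^*(G).
\end{equation}
In this case $I$ and $A/I$ inherit coactions.

For $S\subset B(G)$ let $\wspan S$ be the weak*-closed linear span, and put
\[
A_S=\{a\in A:S\cdot a=\{0\}\}.
\]
A \emph{large ideal} is a nonzero weak*-closed ideal $E$ of $B(G)$ that is
invariant under left and right translations. Then $A_E$ is an ideal of $A$, and
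$\tau_E$ sends $(A,\delta)$ to the quotient coaction on $A^E=A/A_E$. For the
coaction $\delta_G:s\mapsto s\otimes s$ on $C^*(G)$ we have
$g(f\cdot a)=(gf)(a)$, so $C^*(G)_E$ is the preannihilator $\pann E$.

By definition, $E$ is exact if
\[
0\to I^E\to A^E\to (A/I)^E\to 0
\]
is exact for every coaction $(A,\delta)$ and every strongly invariant ideal
$I$. The map $I^E\to A^E$ is injective, because $I_E=I\cap A_E$, and its image
is $(I+A_E)/A_E$. The next map is surjective, with kernel
$\{a:E\cdot a\subset I\}/A_E$. So, as in \cite[Proposition~6.7]{functor}, $E$
is exact if and only if for all such $A$ and $I$, and all $a\in A$,
\begin{equation}\label{test}
E\cdot a\subset I\quad\Longrightarrow\quad a\in I+A_E.
\end{equation}

\section{Main result}

If $E$ and $F$ are large ideals, then $EF=\{fg:f\in E,\ g\in F\}$ is
translation invariant, and $\wspan{EF}$ is a large ideal contained in
$E\cap F$.

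\begin{thm}\label{product}
Let $G$ be a locally compact group. If $E$ and $F$ are exact large ideals of
$B(G)$, then $\wspan{EF}$ is exact. In particular, the exact large ideals are
downward directed.
\end{thm}

We need one lemma.

\begin{lem}\label{closure}
If $S\subset B(G)$ is translation invariant, then $A_S=A_{\wspan S}$ for every
coaction $(A,\delta)$.
\end{lem}

\begin{proof}
Let $a\in A_S$ and $\omega\in A^*$, and put
$m=(\omega\otimes\id)(\delta(a))\in M(C^*(G))$. Each $f\in B(G)$ is a strictly
continuous functional on $M(C^*(G))$, and $f(m)=\omega(f\cdot a)$. For
$f\in S$, invariance gives $f(ms)=0$ for all $s\in G$. Since $G$ spans a
strictly dense subspace, $f(mc)=0$ for all $c\in C^*(G)$. But $mc\in C^*(G)$,
so this equation persists for all $f\in\wspan S$. Letting $c$ run through an
approximate identity, we get $\omega(f\cdot a)=0$ for all such $f$. Thus
$a\in A_{\wspan S}$. The other inclusion is trivial.
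\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
Let $I$ be a strongly invariant ideal of $A$, and suppose that
$\wspan{EF}\cdot a\subset I$. Let $Q:A\to A^E$ be the quotient map. By
\eqref{test} for $E$ we have $F\cdot a\subset I+A_E$, that is,
$F\cdot Q(a)\subset Q(I)$. Applying $Q\otimes\id$ to \eqref{strong} shows that
the ideal $Q(I)$ is strongly invariant. So \eqref{test} for $F$ gives $b\in I$
with $F\cdot Q(a-b)=\{0\}$, that is, $EF\cdot(a-b)=\{0\}$. By
Lemma~\ref{closure}, $a-b\in A_{\wspan{EF}}$. This is \eqref{test} for
$\wspan{EF}$.
\end{proof}

For intersections we obtain the following.

\begin{cor}\label{intersection}
Let $E$ and $F$ be exact large ideals, and suppose that \eqref{test} also holds
for $A=C^*(G)$ and $I=\pann F$. Then $E\cap F=\wspan{EF}$, and hence $E\cap F$
is exact.
\end{cor}

\begin{proof}
If $a\in\pann\wspan{EF}$ then $E\cdot a\subset\pann F$, so
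$a\in\pann F+\pann E\subset\pann(E\cap F)$. Taking annihilators gives
$E\cap F\subset\wspan{EF}$.
\end{proof}

\begin{rem}\label{weak}
An ideal $I$ is \emph{weakly invariant} if $B(G)\cdot I\subset I$. Suppose that
$E$ and $F$ satisfy \eqref{test} for all weakly invariant ideals. Then so does
$E\cap F$. Indeed, the proof of Theorem~\ref{product} still applies, since
$Q(I)$ is weakly invariant when $I$ is, and Corollary~\ref{intersection}
applies, since $\pann F$ is weakly invariant.

Exactness alone does not supply the extra hypothesis of
Corollary~\ref{intersection}, because $\pann F$ is not strongly invariant
unless it is zero. To see this, recall that $F$ contains the Fourier algebra
$A(G)$ \cite[Lemma~3.14]{graded}, so $A(G)\cdot\pann F=\{0\}$, whereas slicing
\eqref{strong} gives $\clspn\{A(G)\cdot I\}=I$. We claim no novelty for the
computation in Corollary~\ref{intersection}. We believe it is the argument
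behind \cite[Corollary~6.9]{functor}, and that the difference between the two
kinds of invariance is the source of the error.
\end{rem}

\section{A counterexample}

From now on $H=\langle t\rangle$ is cyclic of order $6$, and $G$ is the
discrete group $H*\F_2$. We regard $C^*(H)$ and $C^*(\F_2)$ as subalgebras of
$C^*(G)$.

\begin{thm}\label{counter}
There are exact large ideals $E$ and $F$ of $B(G)$ such that $E\cap F$ is not
exact. In particular, $E\cap F\ne\wspan{EF}$.
\end{thm}

The ideals will come from two finite-rank perturbations of a quasi-regular
representation. Each imposes one constraint on the restrictions of
representations to $H$. Together the two constraints encode the generators of
$C^*(\Z_3*\Z_3)$, which is not an exact $C^*$-algebra.

We use the following standard facts; see \cite{BO} for the operator-algebraic
ones. A $C^*$-algebra $P$ is \emph{exact} if tensoring with $P$ preserves short
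exact sequences. By results of Kirchberg, this property passes to subalgebras,
quotients, and split extensions. It holds for the compact operators $\KK$ and
for the reduced $C^*$-algebra of a virtually free group, such as $G$. By Fell's
absorption principle, a tensor product of unitary representations is weakly
contained in the regular representation if one of the factors is. By Naimark's
theorem, a function $\phi:H\to\BB(V)$ with $\phi(e)=1$ is positive definite if
and only if it is the compression of a unitary representation on a space
$V\oplus W$. Since $H$ is finite, $W$ can be taken finite-dimensional if $V$
is. Finally, $\Z_3*\Z_3$ is residually finite and nonamenable.

For a unitary representation $\pi$ of $G$, let $E_\pi=\wspan S$, where $S$ is
the set of products of a coefficient function of $\pi$ with an element of
$B(G)$. This is a large ideal. The first assertion of the next lemma is
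familiar for crossed products (compare \cite{BEW}), and the second adapts an
argument of Exel for the regular representation \cite{Exel}.

\begin{lem}\label{exact rep}
For every coaction $(A,\delta)$, the ideal $A_{E_\pi}$ is the kernel of
$\delta_\pi=(\id\otimes\pi)\circ\delta$. If $P=\pi(C^*(G))$ is an exact
$C^*$-algebra, then $E_\pi$ is exact.
\end{lem}

\begin{proof}
By Lemma~\ref{closure}, $a\in A_{E_\pi}$ if and only if $f\cdot a=0$ for every
coefficient $f$ of $\pi$. These elements $f\cdot a$ are the slices of
$\delta_\pi(a)$ by vector functionals, which proves the first assertion.

Since $G$ is discrete, $\delta_\pi(A)\subset A\otimes P$. Let $I$ be strongly
invariant, and let $E_\pi\cdot a\subset I$. By the first assertion for $A/I$,
the image of $\delta_\pi(a)$ in $(A/I)\otimes P$ is zero. Exactness of $P$ and
\eqref{strong} now give
\[
\delta_\pi(a)\in I\otimes P=\clspn\{\delta_\pi(I)(1\otimes P)\}.
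\]
Hence $\delta_\pi(e_ia)\to\delta_\pi(a)$ for an approximate identity $(e_i)$ of
$I$. As $\delta_\pi(I)$ is closed, $a\in I+\ker\delta_\pi$, which is
\eqref{test}.
\end{proof}

Each $g\in G$ is uniquely of the form $c_0h_1c_1\cdots h_nc_n$ with $n\ge0$,
$h_j\in H\setminus\{e\}$, $c_j\in\F_2$, and $c_j\ne e$ for $0<j<n$. For
$\phi:H\to\BB(V)$ with $\phi(e)=1$, put
\[
\wilde\phi(g)=\phi(h_1)\cdots\phi(h_n),
\]
the empty product being $1$. This is a case of the free product of positive
definite functions of Bo\.zejko \cite{Bozejko}. Part~(3) below follows
Manuilov's argument \cite[Proposition~1]{Manuilov} for representations of
$\F_2$ like those of \cite{PS}.

\begin{lem}\label{extend}
Let $\phi:H\to\BB(V)$ be positive definite with $\phi(e)=1$. There is a unitary
representation $\pi=\pi_\phi$ of $G$, on a Hilbert space containing $V$, such
that:
\begin{enumerate}
\item $\F_2$ acts trivially on $V$, and by a multiple of its regular
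representation on $V^\perp$;
\item the compression of $\pi$ to $V$ is $\wilde\phi$;
\item if $V$ is finite-dimensional, then $\pi(C^*(G))$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
Dilate $\phi$ to a representation $\rho$ of $H$ on $V\oplus W$, with $W$
finite-dimensional if $V$ is. In $V\oplus\ell^2(G/H,W)$ let $W_x$ be the copy
of $W$ at the coset $x$, and identify $W$ with $W_H$. Let $\F_2$ act trivially
on $V$ and by translation on $\ell^2(G/H,W)$. Let $H$ act by $\rho$ on
$V\oplus W_H$ and by translation on $\bigoplus_{x\ne H}W_x$. This defines $\pi$
on the free product, and (1) holds because $\F_2$ acts freely on $G/H$.

For (2), it suffices by (1) to treat $g=h_1c_1\cdots h_nc_n$ with $n\ge1$. We
claim that for $v\in V$,
\[
\pi(g)v-\wilde\phi(g)v\in
W_H+W_{h_1c_1H}+\dots+W_{h_1c_1\cdots h_{n-1}c_{n-1}H}.
\]
For $n=1$ this says that $\rho(h_1)v-\phi(h_1)v\in W_H$. For $n>1$, apply
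$\pi(h_1c_1)$ to the claim for $h_2c_2\cdots h_nc_n$. The component in $V$ is
handled by the case $n=1$. Each coset $x$ in the remainder has $c_1x\ne H$, so
$W_x$ is carried to $W_{h_1c_1x}$. This proves the claim, and with it (2).

For (3), let $\pi_0(g)$ be zero on $V$ and translation on $\ell^2(G/H,W)$. As
$H$ is finite, $\pi_0$ extends to a degenerate representation of $C^*_r(G)$.
The operator $\pi(g)-\pi_0(g)$ has finite rank for $g\in H\cup\F_2$, and hence
for all $g\in G$. So $\pi(C^*(G))$ is a subalgebra of a quotient of
\[
\{(x,\pi_0(x)+k):x\in C^*_r(G),\ k\in\KK\}.
\]
This algebra is a split extension of $C^*_r(G)$ by $\KK$, so it is exact.
\end{proof}

We can now define the two ideals. Let $\phi_1$ and $\phi_2$ be the following
scalar functions on $H$:
\[
\begin{array}{c|ccc}
&e&t^{\pm1},\ t^{\pm2}&t^3\\ \hline
\phi_1&1&1/16&1/16\\
\phi_2&1&1/4&0
\end{array}
\]
They are positive definite, since the matrices $[\phi_i(h^{-1}k)]_{h,k\in H}$
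are symmetric and diagonally dominant. Put
\[
\pi_i=\pi_{\phi_i},\qquad E=E_{\pi_1},\qquad F=E_{\pi_2},\qquad D=E\cap F.
\]
By Lemmas~\ref{exact rep} and~\ref{extend}, $E$ and $F$ are exact,
$\wilde\phi_1\in E$, and $\wilde\phi_2\in F$. The next two lemmas relate $D$ to
the following class of functions.

\begin{defn}
An operator-valued function $\psi$ on $H$ is \emph{admissible} if it is
positive definite, $\psi(e)=1$, and $\psi(t^3)=0$.
\end{defn}

By Fourier transform, an admissible function amounts to a pair of positive
operator-valued measures on three points. This device comes from the
description of coproducts of operator systems as quotients
\cite[Section~8]{Kavruk}. All we need is that every admissible $\psi$ satisfies
\begin{equation}\label{contraction}
\|\psi(t^4)\pm\psi(t)\|\le1.
\end{equation}
To see this, write $\psi=T^*\rho(\cdot)T$ with $\rho$ a unitary representation
and $T$ an isometry. The projections $e_\pm=(1\pm\rho(t^3))/2$ satisfy
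$T^*e_\pm T=1/2$, and
$\psi(t^4)\pm\psi(t)=2(e_\pm T)^*\rho(t^4)(e_\pm T)$.

\begin{lem}\label{lower}
Let $\psi$ be admissible, with values in a unital $C^*$-subalgebra $R$ of
$\BB(V)$. There is a unital completely positive map $\Theta:C^*(G)\to R$, all
of whose coefficient functions lie in $D$, such that $\Theta=1$ on $\F_2$ and
$\Theta=\phi_1\psi$ on $H$.
\end{lem}

\begin{proof}
The functions $\phi_1\psi$ and $\psi'=\phi_2\psi$ are positive definite. Since
$\psi(t^3)=0$, we have $\phi_1\psi=\phi_2\psi'$. Let $\Theta$ be the
compression of $\pi_{\phi_1\psi}$ to $V$. Then
\[
\Theta(g)=\wilde\phi_1(g)\wilde\psi(g)=\wilde\phi_2(g)\wilde{\psi'}(g)
\qquad(g\in G).
\]
By Lemma~\ref{extend} the coefficients of $\wilde\psi$ and $\wilde{\psi'}$ are
in $B(G)$. So those of $\Theta$ are in both $E$ and $F$.
\end{proof}

Fix a unital representation $\sigma$ of $C^*(G)$ on a Hilbert space $L$, with
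kernel $\pann D$. Let $N$ be the kernel of $C^*(\F_2)\to C^*_r(\F_2)$, and let
$p$ be the projection onto $\clspn\{\sigma(N)L\}$.

\begin{lem}\label{upper}
The function $\chi:H\to\BB(pL)$ given by
$\chi(h)=\phi_1(h)^{-1}p\sigma(h)p$ is admissible.
\end{lem}

\begin{proof}
Let $\Pi_i=(\id\otimes\pi_i)\circ\delta_G$. By Lemma~\ref{exact rep},
$\ker\Pi_1=\pann E$ and $\ker\Pi_2=\pann F$, so $\sigma$ factors through each
$\Pi_i$. Let $p_i$ be the projection onto the one-dimensional subspace $V$ in
the space of $\pi_i$. Lemma~\ref{extend}(1) and Fell absorption give
$\Pi_i(y)=y\otimes p_i$ for $y\in N$. Therefore
\[
\Pi_i(y^*hy)=\phi_i(h)\,y^*hy\otimes p_i\qquad(y\in N,\ h\in H).
\]
Taking $i=2$ gives $\sigma(y^*t^3y)=0$. Taking $i=1$ shows that $\Pi_1$ carries
the matrix
\[
\bigl[\phi_1(h^{-1}k)^{-1}\,y^*h^{-1}ky\bigr]_{h,k\in H}
\]
to the positive matrix $[(hy)^*(ky)\otimes p_1]$, so its image under $\sigma$
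is positive too. Let $y$ run through an approximate identity of $N$. Then
$\sigma(y)\to p$ strongly, and we get $\chi(t^3)=0$ and
$[\chi(h^{-1}k)]\ge0$.
\end{proof}

The remaining argument adapts Wassermann's proof that the full $C^*$-algebra of
a nonamenable residually finite group is not exact
\cite[Proposition~3.7.10]{BO}. That result was applied to tensor-product
coactions in \cite[Theorem~6.10]{exotic}.

\begin{proof}[Proof of Theorem~\ref{counter}]
We have seen that $E$ and $F$ are exact. Suppose that $D$ is exact. Let
$\Gamma=\Z_3*\Z_3$, with generators $v_+$ and $v_-$ of order~$3$. We will
construct an invariant mean on $\Gamma$.

\emph{Step 1: a coaction and a state.}
Let $R=C^*(\Gamma)$, and let $J$ be the kernel of its regular representation
$\lambda$. Choose a decreasing sequence of finite-index normal subgroups
$\Gamma_n$ with trivial intersection. The left and right translations on
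$\ell^2(\Gamma/\Gamma_n)$ give a representation of the finite-dimensional
algebra $C^*(\Gamma/\Gamma_n)\otimes C^*(\Gamma/\Gamma_n)$, and hence of
$R\otimes R$. The vector states at the identity cosets converge weak* to a
state $\mu$ of $R\otimes R$ such that, for $r,s\in\Gamma$,
\[
\mu(r\otimes s)=\begin{cases}1&\text{if }r=s,\\0&\text{if }r\ne s.\end{cases}
\]
Since $\mu(\,\cdot\otimes1)$ is the canonical trace, which vanishes on $J$, the
Cauchy-Schwarz inequality shows that $\mu$ vanishes on $J\otimes R$.

The function
\[
\psi(t^j)=\tfrac12\bigl(v_+^j+(-v_-)^j\bigr)\in R
\]
is the average of two unitary representations of $H$, and it vanishes at $t^3$.
So it is admissible. Note that $\psi(t^4)\pm\psi(t)=v_\pm$. Take $\Theta$ from
Lemma~\ref{lower}, and put
\[
A=R\otimes C^*(G),\quad \delta=\id\otimes\delta_G,\quad
I=J\otimes C^*(G),\quad \omega=\mu\circ(\id\otimes\Theta).
\]
The ideal $I$ is strongly invariant, and the state $\omega$ vanishes on $I$. It
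also vanishes on $A_D$. Indeed, let $1_G$ be the trivial representation. For
$a\in A_D$ and $f\in D$ we have
$(\id\otimes f)(a)=(\id\otimes1_G)(f\cdot a)=0$. This applies to every
coefficient $f$ of $\Theta$, so $(\id\otimes\Theta)(a)=0$.

\emph{Step 2: using exactness of $D$.}
Let $q:A\to A/I$ be the quotient map, and let
$\kappa=(q\otimes\sigma)\circ\delta$. Every $f\in D$ factors through $\sigma$,
so $\kappa(a)=0$ implies $D\cdot a\subset I$. By \eqref{test} we then have
$a\in I+A_D$, and hence $\omega(a)=0$. Thus $\omega$ defines a state of
$\kappa(A)$, which we extend to a state $\nu$ of $(A/I)\otimes\BB(L)$. It
satisfies
\begin{equation}\label{nu}
\nu\bigl(q(x\otimes g)\otimes\sigma(g)\bigr)=\mu\bigl(x\otimes\Theta(g)\bigr)
\qquad(x\in R,\ g\in G).
\end{equation}

\emph{Step 3: $\nu$ is supported on $1\otimes p$.}
Put $p'=1\otimes(1-p)$, and $U_c=q(1\otimes c)\otimes\sigma(c)$ for $c\in\F_2$.
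The projection $p$ commutes with $\sigma(\F_2)$, and $\sigma(N)$ vanishes on
$(1-p)L$. By Fell absorption, $c\mapsto U_cp'$ therefore extends to a
homomorphism of $C^*_r(\F_2)$. By \eqref{nu} the unitaries $U_c$ satisfy
$\nu(U_c)=1$, so $\nu(U_cp')=\nu(p')$ for all $c$. As $\F_2$ is nonamenable, no
nonzero constant function extends to a bounded functional on $C^*_r(\F_2)$.
Hence $\nu(p')=0$. We may thus replace $\sigma(g)$ by $p\sigma(g)p$ in
\eqref{nu}. Taking $g=h\in H$ and dividing by $\phi_1(h)$ gives
\begin{equation}\label{nu2}
\nu\bigl(q(x\otimes h)\otimes\chi(h)\bigr)=\mu\bigl(x\otimes\psi(h)\bigr)
\qquad(x\in R,\ h\in H).
\end{equation}

\emph{Step 4: the invariant mean.}
Since $C^*(H)$ is finite-dimensional,
$\lambda(x)\otimes h\mapsto q(x\otimes h)$ defines a unital homomorphism
$C^*_r(\Gamma)\otimes C^*(H)\to A/I$. Put $M=C^*(H)\otimes\BB(pL)$. By Step~3,
$\nu$ pulls back to a state of $C^*_r(\Gamma)\otimes M$, which we extend to a
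state $\nu'$ of $\BB(\ell^2(\Gamma))\otimes M$. By Lemma~\ref{upper} the
function $h\mapsto h\otimes\chi(h)$ is admissible, so by \eqref{contraction}
the elements
\[
w_\pm=t^4\otimes\chi(t^4)\pm t\otimes\chi(t)\in M
\]
are contractions. Put $z_\pm=\lambda(v_\pm)\otimes w_\pm$. By \eqref{nu2},
\[
\nu'(z_\pm)=\mu(v_\pm\otimes v_\pm)=1,
\]
so the contractions $z_\pm$ fix the GNS vector of $\nu'$. Define a state on
$\ell^\infty(\Gamma)$ by $m(f)=\nu'(f\otimes1)$. For $f\ge0$,
\[
m(f)=\nu'\bigl(z_\pm^*(f\otimes1)z_\pm\bigr)
\le m\bigl(\lambda(v_\pm)^*f\lambda(v_\pm)\bigr),
\]
because $w_\pm^*w_\pm\le1$. Since $v_\pm^3=e$, applying this inequality three
times forces equality. So $m$ is invariant under both generators of $\Gamma$,
contradicting nonamenability.

Thus $D=E\cap F$ is not exact, and by Theorem~\ref{product} it differs from
$\wspan{EF}$.
\end{proof}

\begin{rem}
Neither of $E$ and $F$ contains the other, since their intersection is not
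exact. So both differ from $B(G)$ and $B_r(G)$, and they are examples of the
kind sought in \cite[Remark~3.4]{directed}. Our results do not settle the
question, also raised in \cite{directed}, of whether the intersection of
\emph{all} exact large ideals is exact for every group.
\end{rem}

\end{document}
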